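\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}

\title{A Pointwise Proof of the Information Spectrum Converse for
Minimum Entropy Couplings and Functional Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=g(Y,Z)$ with $Z$ independent of $Y$. Shkel and Yadav showed that the
information of $Z$ stochastically dominates the information of $X$ given $Y=y$,
for every $y$. This paper proves their converse in two lines, by comparing the
two information random variables outcome by outcome. The proof has no sums or
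auxiliary sets, and $Z$ need not be discrete. We also shorten the passage from
the converse to lower bounds on R\'enyi entropy. The two majorization lemmas used
for that purpose both follow from the monotonicity of one explicit map on $[0,1]$,
whose iterates give the extremal distribution on finite and countable alphabets
alike.
\end{abstract}

\section{Introduction}
\subsection{Functional Representation Lemma}
By the Functional Representation Lemma~\cite{egk}, every pair $(X,Y)$ can be
realized as $X=g(Y,Z)$, where the noise $Z$ is independent of $Y$. The least
entropy that $Z$ can have is of interest in causal inference~\cite{koc} and in
secure compression~\cite{sbp}. The main theorem of Shkel and
Yadav~\cite[Theorem~1]{sy} constrains the whole information spectrum of $Z$, and
their lower bounds on its entropy are derived from that constraint.

\subsection{Minimum Entropy Coupling}
Let $Y$ take finitely many values. A coupling $(X_y)_y$ of the distributions
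$P_{X|Y=y}$ gives a functional representation: draw $Z=(X_y)_y$ independently of
$Y$, and let $g$ select coordinate $Y$. A converse for representations is
therefore also a converse for couplings. Finding a coupling of least entropy is
NP-hard~\cite{kss}, and such converses are used to analyze approximation
algorithms~\cite{cgv,li-mec,cmp}.

This paper simplifies the proof of the converse in~\cite{sy}. We show that the
information of $Z$ is \emph{almost surely} at least the conditional information
of $X$ given $Y$. This takes one inclusion of events, and the converse follows by
conditioning. We then recover the entropy bounds of~\cite{sy} from a scalar
recursion. No result of~\cite{sy} is assumed.

Section~\ref{sec:prelim} fixes notation and discusses earlier work.
Section~\ref{sec:main} states the results, and Section~\ref{sec:comp} compares
the bounds and the proofs. Section~\ref{sec:proof} contains the entire proof of
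the converse and depends only on the definitions. The Appendix is needed only for
the entropy bounds.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
We write $\log$ for the base two logarithm. For a random variable $Z$, let
$P_Z(z):=\PP[Z=z]$. Information and conditional information are
\begin{align}
\imath_Z(z):=\log\frac{1}{P_Z(z)},\qquad
\imath_{X|Y}(x|y):=\log\frac{1}{P_{X|Y}(x|y)},
\end{align}
with $\log(1/0):=\infty$. If $U$ has probability mass function (PMF) $Q$, we put
$G_Q(t):=\PP[\imath_U(U)>t]$. The R\'enyi entropy of order $\alpha\in[0,\infty)$ is
\begin{align}
H_1(Q):=\mathbb{E}[\imath_U(U)],\qquad
H_\alpha(Q):=\frac{1}{1-\alpha}\log\mathbb{E}\big[2^{(1-\alpha)\imath_U(U)}\big]
\quad(\alpha\neq1).
\end{align}
We list the masses of $Q$ as $q_1\ge q_2\ge\cdots$, appending zeros if the
support is finite, and write $S_k(Q):=q_1+\dots+q_k$ with $S_0(Q):=0$.
Majorization and the information spectrum order are defined by
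\begin{align}
Q\preceq_m P &\iff S_k(Q)\le S_k(P)\quad\text{for all }k\ge1,\\
Q\preceq_\imath P &\iff G_Q(t)\ge G_P(t)\quad\text{for all }t\ge0.
\end{align}

\subsection{Problem Formulation}
Throughout, $X$ and $Y$ have countable supports $\cX$ and $\cY$, and
$P_y:=P_{X|Y=y}$.

\begin{definition}[Functional Representation]
A random variable $Z$ is a functional representation of $(X,Y)$ if $I(Y;Z)=0$ and
$H(X|Y,Z)=0$. That is, $Z$ is independent of $Y$, and $X=g(Y,Z)$ almost surely
for some measurable $g$. We write $H^\star_\alpha(P_{XY})$ for the infimum of
$H_\alpha(P_Z)$ over discrete functional representations, with
$\inf\emptyset:=\infty$.
\end{definition}

The lower bounds are expressed through
\begin{align}
G(t):=\sup_{y\in\cY}G_{P_y}(t),\qquad
\cF:=\{Q\colon Q\preceq_\imath P_y\text{ for all }y\in\cY\}=\{Q\colon G_Q\ge G\}.
\end{align}

\subsection{Prior Work}\label{sec:prior}
Cicalese, Gargano and Vaccaro~\cite{cgv} bounded the minimum entropy from below by
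the entropy of $\land_yP_y$, the meet of the $P_y$ under majorization. A spectrum
converse with a slack parameter goes back to Shkel, Blum and Poor~\cite{sbp}.
Shkel and Yadav~\cite{sy} removed the slack and obtained two entropy bounds,
$K_\alpha$ and $H_\alpha(Q^\ast)$, which we recall below. For Shannon entropy,
Compton, Katz, Qi, Greenewald and Kocaoglu~\cite{cmp} found the same two bounds
independently with their profile method.

Both~\cite{sy} and~\cite[Sec.~3]{cmp} argue by accounting for mass. An atom of
$P_y$ is made of atoms of $Z$, none of which is larger than it, and one adds these
up over all small atoms of $P_y$. Earlier, Li~\cite[Sec.~II]{li-idf} had noted as
an easily checked fact that $P_Z\preceq_\imath P_{f(Z)}$ for discrete $Z$, which
is the unconditional form of the converse. He also showed that $\preceq_\imath$
implies $\preceq_m$.

Our proof rests on the same comparison of atoms, and that observation is not ours.
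It is also the pointwise fact behind the textbook inequality
$H(f(Z))\le H(Z)$~\cite[Ch.~2]{ct}. The simplification comes from reading it as an
inequality between random variables, after which nothing needs to be added up.

\section{Main Results}\label{sec:main}
\subsection{Information Spectrum Converse}
\begin{theorem}\label{thm:main}
Let $\cX$ and $\cY$ be countable, and let $Z$ be any functional representation of
$(X,Y)$. Then
\begin{align}
\imath_Z(Z)\ge\imath_{X|Y}(X|Y)\quad\text{almost surely},\label{eq:as}
\end{align}
and, for every $t\in[0,\infty)$,
\begin{align}
\PP[\imath_Z(Z)>t]\ge\sup_{y\in\cY}\PP[\imath_{X|Y}(X|Y)>t\mid Y=y].\label{eq:conv}
\end{align}
\end{theorem}

Inequality~\eqref{eq:conv} is~\cite[Theorem~1]{sy}. See Section~\ref{sec:proof}
for the proof.

For discrete $Z$, inequality~\eqref{eq:conv} says that $P_Z\in\cF$. To minimize
entropy over $\cF$, we describe this set by a recursive inequality.

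\begin{definition}[The Map $T$]\label{def:T}
For $r,s\in[0,1]$, let
\begin{align}
M_Q(r):=\sum_{i\colon q_i>r}q_i,\qquad
M(r):=\inf_{y\in\cY}M_{P_y}(r),\qquad
T(s):=\inf_{0\le r\le1}\max\{s+r,\,M(r)\}.
\end{align}
Set $s_0:=0$ and $s_k:=T(s_{k-1})$. Let $Q^\ast:=(q^\ast_1,q^\ast_2,\dots)$, where
$q^\ast_k:=s_k-s_{k-1}$.
\end{definition}

The map $T$ is nondecreasing and satisfies $s\le T(s)\le1$; the upper bound comes
from $r=0$. It encodes a dichotomy for $Q\in\cF$. Either the next mass of $Q$ is at
most $r$, or all the masses up to and including it exceed $r$, in which case they
total at most $M(r)$.

\begin{lemma}\label{lem:T}
A PMF $Q$ lies in $\cF$ if and only if $S_k(Q)\le T(S_{k-1}(Q))$ for all $k\ge1$.
\end{lemma}

The sequence $(s_k)$ meets these inequalities with equality. Since $T$ is
monotone, it stays ahead of every other solution.

\begin{lemma}\label{lem:Q}
If $\cF$ is nonempty, then $Q^\ast$ is a PMF in $\cF$, and
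\begin{align}
Q\preceq_m Q^\ast\preceq_m P_y\qquad\text{for all }Q\in\cF\text{ and }y\in\cY.
\label{eq:sandwich}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:comp}
(a) The set $\cF$ is nonempty if and only if $G(t)\to0$ as $t\to\infty$. In
particular, it is nonempty when $\cY$ is finite.

(b) Let $\cX$ and $\cY$ be finite, and let $N:=\sum_y|\mathrm{supp}\,P_y|$. Then
$Q^\ast$ has at most $N-|\cY|+1$ positive masses. Once the $N$ input masses are
sorted, $Q^\ast$ can be computed in $O(N)$ operations.
\end{lemma}

The three lemmas are proved in the Appendix.

\begin{remark}
With $|\cY|=1$, relation~\eqref{eq:sandwich} shows that $Q\preceq_\imath P$ implies
$Q\preceq_m P$, which is~\cite[Lemma~2]{sy}. The left half of~\eqref{eq:sandwich},
together with Lemma~\ref{lem:comp}, gives~\cite[Lemma~3]{sy}. Thus $Q^\ast$ is the
greedy distribution of Shkel and Yadav. Their proof treats finite alphabets, and
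they announce the countable case without details.
\end{remark}

\subsection{Lower Bounds on Shannon and R\'enyi Entropy}
For a nonincreasing function $\Gamma\colon[0,\infty)\to[0,1]$, define
$\Phi_1(\Gamma):=\int_0^\infty\Gamma(t)\,dt$ and
\begin{align}
\Phi_\alpha(\Gamma):=\frac{1}{1-\alpha}\log\left[1+(1-\alpha)\ln2
\int_0^\infty\Gamma(t)\,2^{(1-\alpha)t}\,dt\right]\quad(\alpha\ne1).
\end{align}
The bracket is nonnegative because $0\le\Gamma\le1$, and $\Phi_\alpha$ may take the
value $\infty$. The function $u\mapsto c^{-1}\log(1+cu)$ is increasing for either
sign of $c$. Hence $\Phi_\alpha$ is nondecreasing in $\Gamma$ for every $\alpha$.

\begin{corollary}[{\cite[Corollary~1]{sy}}]\label{cor:K}
For every $\alpha\in[0,\infty)$,
\begin{align}
H^\star_\alpha(P_{XY})\ge K_\alpha(P_{XY}):=\Phi_\alpha(G).
\end{align}
\end{corollary}
\begin{proof}
Let $\varphi(v)=v$ if $\alpha=1$, and $\varphi(v)=2^{(1-\alpha)v}$ otherwise. For
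$v\ge0$ we have $\varphi(v)=\varphi(0)+\int_0^\infty\varphi'(t)1\{v>t\}\,dt$. Put
$v=\imath_U(U)$ with $U\sim Q$ and take expectations. Since $\varphi'$ has constant
sign, Tonelli's theorem gives
\begin{align}
H_\alpha(Q)=\Phi_\alpha(G_Q).\label{eq:layer}
\end{align}
By Theorem~\ref{thm:main}, every discrete representation has $G_{P_Z}\ge G$, so
$H_\alpha(P_Z)\ge\Phi_\alpha(G)$.
\end{proof}

\begin{corollary}[{\cite[Corollary~2]{sy}} for finite alphabets]\label{cor:Q}
Let $\alpha\in[0,\infty)$. If $\cF$ is nonempty, then
\begin{align}
H^\star_\alpha(P_{XY})\ge\min_{Q\in\cF}H_\alpha(Q)=H_\alpha(Q^\ast).
\end{align}
If $\cF$ is empty, then $(X,Y)$ has no discrete functional representation.
\end{corollary}
\begin{proof}
Every discrete representation has $P_Z\in\cF$ by Theorem~\ref{thm:main}. Now apply
Lemma~\ref{lem:Q} and Schur concavity, that is, the fact that $Q\preceq_m P$
implies $H_\alpha(Q)\ge H_\alpha(P)$. The Appendix recalls why this fact holds on
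countable alphabets.
\end{proof}

\section{Comparison of Lower Bounds and Proofs}\label{sec:comp}
\subsection{Analytical Comparison}
Suppose that $\cF$ is nonempty. The sequence $k\mapsto\inf_yS_k(P_y)$ starts at
zero, is nondecreasing and concave, and tends to one by~\eqref{eq:sandwich}. Its
increments form the PMF $\land_yP_y$.

\begin{theorem}[{\cite[Theorem~2]{sy}} for finite alphabets]\label{thm:compare}
Let $\cF$ be nonempty and let $\alpha\in[0,\infty)$.
\begin{enumerate}
\item Both $K_\alpha(P_{XY})$ and $H_\alpha(\land_yP_y)$ are at least
$\sup_yH_\alpha(P_y)$ and at most $H_\alpha(Q^\ast)$.
\item If some $y_0$ has $P_{y_0}\preceq_\imath P_y$ for all $y$, then these four
quantities are equal.
\item If some $y_0$ has $P_{y_0}\preceq_m P_y$ for all $y$, then
$K_\alpha(P_{XY})\ge H_\alpha(\land_yP_y)=\sup_yH_\alpha(P_y)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For 1), apply $\Phi_\alpha$ and~\eqref{eq:layer} to $G_{Q^\ast}\ge G\ge G_{P_y}$,
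and apply Schur concavity to $Q^\ast\preceq_m\land_{y'}P_{y'}\preceq_m P_y$.
In 2) we have $P_{y_0}\in\cF$, so $Q^\ast$ and $P_{y_0}$ have the same masses
by~\eqref{eq:sandwich}. In 3), $\land_yP_y$ and $P_{y_0}$ have the same masses.
Both claims now follow from 1).
\end{proof}

\subsection{Numerical Comparison}
\begin{example}
The marginals in~\cite[Example~1]{sy} are
\begin{align*}
[0.5,0.125,0.125,0.125,0.125],\quad[0.4,0.4,0.1,0.1],\quad
[0.35,0.35,0.25,0.04,0.005,0.005].
\end{align*}
Writing $a\vee b$ for $\max\{a,b\}$, Definition~\ref{def:T} gives
\begin{align*}
T(s)=\min\{s+0.35,\ (s+0.125)\vee0.5,\ (s+0.1)\vee0.8,\
(s+0.04)\vee0.95,\ (s+0.005)\vee0.99,\ 1\}.
\end{align*}
The iterates of zero are $0.35$, $0.5$, $0.625$, $0.75$, $0.85$, $0.95$, $0.99$,
$0.995$, $1$. Hence
\begin{align*}
Q^\ast=[0.35,0.15,0.125,0.125,0.1,0.1,0.04,0.005,0.005],
\end{align*}
which is the distribution reported in~\cite{sy}.
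\end{example}

\subsection{Concluding Remarks}
The proof of~\eqref{eq:conv} in~\cite{sy} introduces four families of sets and
writes out the kernel $P_{X|YZ}$. It expands $P_{X|Y}$ over the fibers of $g$,
merges a double sum using their disjointness, and places the resulting union inside
a level set of $P_Z$. Section~\ref{sec:proof} replaces these steps by one inclusion
of events. The original proof is already elementary, so the saving is in
bookkeeping, and the underlying fact is the one credited in
Section~\ref{sec:prior}. The shorter proof also gives more. It applies when $Z$ is
not discrete, and~\eqref{eq:as} yields at once the variant of~\eqref{eq:conv} with
``$\ge t$'', for which~\cite{sy} reruns its construction.

The entropy bound $H_\alpha(Q^\ast)$ is obtained and compared in~\cite{sy} through a
greedy construction and two inductions, each split into cases. Here the
construction is a formula, and the two inductions become the single
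chain~\eqref{eq:chain}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\begin{proof}
For every $y\in\cY$ and every $z$,
\begin{align}
P_Z(z)=\PP[Z=z\mid Y=y]\le\PP[X=g(y,z)\mid Y=y]=P_{X|Y}(g(y,z)|y).\label{eq:one}
\end{align}
The first equality is independence. The inequality holds because $Y=y$ and $Z=z$
force $X=g(y,z)$. Evaluating~\eqref{eq:one} at $(y,z)=(Y,Z)$ and taking logarithms
gives~\eqref{eq:as}. By independence and~\eqref{eq:as}, for every $y\in\cY$,
\begin{align}
\PP[\imath_Z(Z)>t]=\PP[\imath_Z(Z)>t\mid Y=y]
\ge\PP[\imath_{X|Y}(X|Y)>t\mid Y=y],
\end{align}
which is~\eqref{eq:conv}.
\end{proof}

\begin{thebibliography}{11}
\bibitem{egk}
A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University
Press, 2011.

\bibitem{koc}
M.~Kocaoglu, A.~Dimakis, S.~Vishwanath, and B.~Hassibi, ``Entropic causal
inference,'' in \emph{Proc. AAAI Conference on Artificial Intelligence}, vol.~31,
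2017.

\bibitem{sbp}
Y.~Y. Shkel, R.~S. Blum, and H.~V. Poor, ``Secrecy by design with applications to
privacy and compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~2,
pp.~824--843, 2021.

\bibitem{sy}
Y.~Y. Shkel and A.~K. Yadav, ``Information spectrum converse for minimum entropy
couplings and functional representations,'' in \emph{Proc. IEEE ISIT}, 2023,
pp.~66--71. Numbering follows arXiv:2305.05745.

\bibitem{kss}
M.~Kova\v{c}evi\'c, I.~Stanojevi\'c, and V.~\v{S}enk, ``On the entropy of
couplings,'' \emph{Information and Computation}, vol.~242, pp.~369--382, 2015.

\bibitem{cgv}
F.~Cicalese, L.~Gargano, and U.~Vaccaro, ``Minimum-entropy couplings and their
applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~6, pp.~3436--3451,
2019.

\bibitem{li-mec}
C.~T. Li, ``Efficient approximate minimum entropy coupling of multiple probability
distributions,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~8, pp.~5259--5268,
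2021.

\bibitem{cmp}
S.~Compton, D.~Katz, B.~Qi, K.~Greenewald, and M.~Kocaoglu, ``Minimum-entropy
coupling approximation guarantees beyond the majorization barrier,'' in
\emph{Proc. AISTATS}, PMLR vol.~206, 2023, pp.~10445--10469. arXiv:2302.11838.

\bibitem{li-idf}
C.~T. Li, ``Infinite divisibility of information,'' \emph{IEEE Trans. Inf. Theory},
vol.~68, no.~7, pp.~4257--4271, 2022. arXiv:2008.06092.

\bibitem{ct}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley,
2006.

\bibitem{moa}
A.~W. Marshall, I.~Olkin, and B.~C. Arnold, \emph{Inequalities: Theory of
Majorization and Its Applications}, 2nd~ed. Springer, 2011.
\end{thebibliography}

\appendix

\subsection{Proof of Lemmas~\ref{lem:T} and~\ref{lem:Q}}
\begin{proof}[Proof of Lemma~\ref{lem:T}]
With $r=2^{-t}$ we have $1-G_Q(t)=\sum_{i\colon q_i\ge r}q_i$. This function of $r$
and $M_Q(r)$ are one-sided limits of each other, and $M_Q(1)=0$. Hence
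$Q\preceq_\imath P$ if and only if $M_Q\le M_P$, and so $Q\in\cF$ if and only if
$M_Q\le M$.

The masses are sorted, so $M_Q(r)=\sup\{S_k(Q)\colon q_k>r\}$, where an empty
supremum is zero. Thus $M_Q\le M$ says that, for all $k$ and $r$, either
$q_k\le r$ or $S_k(Q)\le M(r)$. This is the same as
\begin{align*}
S_k(Q)\le\max\{S_{k-1}(Q)+r,\ M(r)\}\qquad\text{for all }k\text{ and }r,
\end{align*}
which is the stated condition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
Fix $Q\in\cF$ and $y\in\cY$. We claim that $S_k(Q)\le s_k\le S_k(P_y)$ for all $k$.
All three terms vanish at $k=0$. If the claim holds at $k-1$, then
\begin{align}
S_k(Q)\stackrel{(a)}{\le}T(S_{k-1}(Q))\stackrel{(b)}{\le}s_k
\stackrel{(c)}{\le}T(S_{k-1}(P_y))\stackrel{(d)}{\le}S_k(P_y).\label{eq:chain}
\end{align}
Step (a) is Lemma~\ref{lem:T}. Steps (b) and (c) hold because $s_k=T(s_{k-1})$ and
$T$ is nondecreasing. For (d), take $r$ to be the $k$th largest mass of $P_y$. Then
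$S_{k-1}(P_y)+r=S_k(P_y)$ and $M(r)\le M_{P_y}(r)\le S_{k-1}(P_y)$. This proves the
claim, and in particular $s_k\to1$.

The rest of the proof uses only that $s_k\to1$. The sequence $(s_k)$ is
nondecreasing, and
\begin{align}
q^\ast_k=\inf_{0\le r\le1}\max\{r,\ M(r)-s_{k-1}\}.\label{eq:incr}
\end{align}
So the $q^\ast_k$ are nonnegative and nonincreasing, and they sum to one. Thus
$Q^\ast$ is a PMF with $S_k(Q^\ast)=s_k$, and it lies in $\cF$ by
Lemma~\ref{lem:T}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:comp}}
\begin{proof}
(a) If $Q\in\cF$, then $G(t)\le G_Q(t)\to0$. Conversely, let $G(t)\to0$ and suppose
that $\sigma:=\lim_ks_k<1$. Choose $t$ with $1-G(t)>\sigma$ and put
$\rho:=2^{-t-1}$. Then $M(r)\ge1-G(t)$ for all $r\le\rho$. By~\eqref{eq:incr},
\begin{align*}
q^\ast_k\ge\min\{\rho,\ 1-G(t)-\sigma\}>0\qquad\text{for all }k,
\end{align*}
which contradicts $\sum_kq^\ast_k\le1$. Hence $s_k\to1$, and $Q^\ast\in\cF$ by the
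last paragraph of the preceding proof.

(b) We use the classical north-west corner coupling. For each $y$, the points
$S_k(P_y)$ divide $[0,1]$ into intervals, one for each symbol in the support of
$P_y$. Together these divisions have at most $N-|\cY|$ interior cut points, so their
common refinement has $n\le N-|\cY|+1$ pieces. Let $Z$ be a piece drawn
independently of $Y$ with probability equal to its length. Let $g(y,z)$ be the
symbol whose interval in the division for $y$ contains $z$. Then $(g(Y,Z),Y)$ has
law $P_{XY}$, so $P_Z\in\cF$ by Theorem~\ref{thm:main}. Lemma~\ref{lem:Q} gives
$s_n\ge S_n(P_Z)=1$.

For the operation count, let $r_1>\dots>r_L$ be the distinct positive input masses,
and let $r_{L+1}:=0$. The function $M$ is constant on $[r_1,1]$ and on each
$[r_{j+1},r_j)$, so
\begin{align*}
T(s)=\min_j\max\{s+r_j,\ M(r_j)\}.
\end{align*}
If $p_{y,k}$ is the $k$th largest mass of $P_y$, then
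$M(r)=\min\{S_{k-1}(P_y)\colon p_{y,k}\le r\}$, where $y\in\cY$ and
$1\le k\le|\mathrm{supp}\,P_y|+1$. One running minimum over the sorted masses
therefore gives every $M(r_j)$.

As $j$ grows, $s+r_j$ decreases and $M(r_j)$ does not. Let $j(s)$ be the first index
with $M(r_j)\ge s+r_j$. Since $M(r_1)=0$ and $M(0)=1$, we have $2\le j(s)\le L+1$,
and
\begin{align*}
T(s)=\min\{s+r_{j(s)-1},\ M(r_{j(s)})\}.
\end{align*}
The index $j(s)$ is nondecreasing in $s$. Hence one forward scan computes
$s_1,\dots,s_n$ in $O(n+L)=O(N)$ operations.
\end{proof}

\subsection{Schur Concavity on Countable Alphabets}
This is the classical argument of Hardy, Littlewood and P\'olya; see~\cite{moa}. Let
$Q\preceq_m P$ and $r>0$. Since $\sum_i(q_i-r)^+=\sup_{k\ge0}\{S_k(Q)-kr\}$ and
$\min\{x,r\}=x-(x-r)^+$, we have
\begin{align*}
\sum_i(q_i-r)^+\le\sum_i(p_i-r)^+,\qquad
\sum_i\min\{q_i,r\}\ge\sum_i\min\{p_i,r\}.
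\end{align*}
For $x\in[0,1]$,
\begin{align*}
x^\alpha&=\alpha(\alpha-1)\int_0^\infty(x-r)^+\,r^{\alpha-2}\,dr
&&(\alpha>1),\\
x^\alpha&=\alpha(1-\alpha)\int_0^\infty\min\{x,r\}\,r^{\alpha-2}\,dr
&&(0<\alpha<1),\\
x-x\ln x&=\int_0^1\min\{x,r\}\,r^{-1}\,dr.
\end{align*}
Summing over the masses and applying Tonelli's theorem gives
$H_\alpha(Q)\ge H_\alpha(P)$ for every $\alpha>0$. For $\alpha=0$, the support size
of a PMF is the least $k$ with $S_k=1$, or infinity if there is no such $k$. It is
therefore at least as large for $Q$ as for $P$.

\end{document}
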